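\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Constant Mean Curvature Surfaces in $\R^3$ with\\ Non-crystallographic Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct properly embedded surfaces of constant mean curvature that are quasi-periodic, have no translational period, and are invariant under any prescribed finite group of rotations. In particular, icosahedral symmetry occurs.

The surfaces are made by joining infinitely many triunduloids along an aperiodic arrangement of lines. We solve the resulting infinite period problem in a space of functions adapted to the repetitions of the arrangement.
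\end{abstract}

\section{Introduction}

Many embedded surfaces of nonzero constant mean curvature (CMC) and infinite topology are known. They include the doubly periodic surfaces of Lawson \cite{La}, the triply periodic ones of Karcher \cite{Kar} and Gro\ss e-Brauckmann \cite{GB}, and surfaces obtained by Kapouleas' method of gluing along graphs \cite{Kap}. Meeks and Tinaglia \cite{MeTi} proved that every noncompact properly embedded CMC surface of bounded curvature has a translational limit which is a \emph{minimal element}. In such a surface every compact piece recurs, approximately, with bounded gaps.

A triply periodic surface can only have rotations of order $2$, $3$, $4$ or $6$. Quasicrystals show that recurrent patterns need not obey this restriction, so one can ask whether recurrent CMC surfaces must. For minimal surfaces, Sheng and Elser \cite{SE} studied pentagonal quasicrystalline order numerically. Mazet and Traizet \cite{MaTr}, and later Chen and Traizet \cite{CT}, constructed quasi-periodic minimal surfaces that retain at least one period. We know of no earlier recurrent CMC surface with icosahedral symmetry.

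In this paper we show that there is no restriction at all. We find an aperiodic arrangement of lines with the given symmetry, replace its edges by long pieces of unduloids, and replace each crossing by two triunduloids. What we need about triunduloids comes from the conjugate surface construction \cite{GKS}, \cite{GKKRS}. Finitely many CMC surfaces were joined end to end in \cite{Ra} and \cite{JP}.

The main difficulty is the period problem. Every cycle of the arrangement must close up, and the weights must balance at every junction. These conditions form an infinite discrete elliptic system. Its inverse is a singular integral operator, so small bounded errors are not enough to control the solution. We use two further facts. The errors repeat as the arrangement does, and affine maps solve the linearized system exactly, because the lines are straight.

Call a surface $M$ \emph{quasi-periodic} if, for all $\varepsilon,R>0$, there is an $L$ such that every ball of radius $L$ contains a vector $q$ with $M-q$ $\varepsilon$-close to $M$ in $C^2$ on $B_R(0)$. This is stronger than the definition in \cite{MaTr}, and it is the recurrence property of minimal elements.

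\begin{theorem}\label{main}
{\sf (Every finite rotation group occurs)} For each finite group $G\subset SO(3)$ there is a connected, properly embedded surface $M\subset\R^3$ with mean curvature one, satisfying the following:
\begin{enumerate}
\item[1)] $M$ is invariant under $G$.
\item[2)] $M$ is quasi-periodic.
\item[3)] $M$ is invariant under no nonzero translation.
\item[4)] $M$ has bounded curvature, and the distance to $M$ is bounded on $\R^3$.
\end{enumerate}
\end{theorem}

This will follow from a general gluing theorem. Nets and admissible triunduloids are defined in Section 2.

\begin{theorem}\label{glue}
{\sf (Realization of nets)} Let $\theta$ be the angle of an admissible triunduloid, and let $\cN$ be a $\theta$-net. For all small $\delta>0$ there is a connected, properly embedded surface $M_\delta$ with mean curvature one, satisfying the following:
\begin{enumerate}
\item[1)] $M_\delta$ has properties 2) and 4) of Theorem \ref{main}.
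\item[2)] If a finite group $G\subset SO(3)$ permutes the classes of $\cN$, preserving orientations and types, then $M_\delta$ can be taken $G$-invariant.
\item[3)] $M_\delta$ has a translational period only if the union of the lines of $\cN$ has one.
\end{enumerate}
\end{theorem}

Quasi-periodicity here is a statement about recurrence. We do not prove that the surfaces have pure point diffraction.

\section{Preliminaries}
\subsection{Weights and unduloids}

The unit sphere has $H=1$, and $\nu$ denotes the outward normal. The \emph{weight} of a closed curve on a surface is the integral of its conormal, minus twice the vector area of a surface spanning it \cite{KKS}. For a compact surface $S$, the weights $\Phi_i$ of the boundary curves satisfy
\begin{equation}\label{flux}
\sum\Phi_i=-2\int_S(H-1)\,\nu\,dA .
\end{equation}

An unduloid with neck radius $r<1/2$ has \emph{necksize} $2\pi r$. Its weight $F$ points along the axis and has length $2\pi r(1-r)$. Its period $P(|F|)$ is the perimeter of the ellipse with semi-axes $1/2$ and $(|F|/2\pi)^{1/2}$, so $P'>0$. Hence the period vector
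\[
\Pi(F)=P(|F|)\,F/|F|
\]
has a symmetric, positive definite derivative.

Fix a unit vector $t$, and let $F$ have direction near $t$. We parametrize the unduloid of weight $F$ by $U_F(s,\zeta)$, where $s\in\R$ and $\zeta$ is a unit vector perpendicular to $t$. To do so, first take the axis $\R t$, with a neck centered at the origin and with $s$ proportional to arc length along meridians and of period one. Then apply the smallest rotation taking $t$ to $F/|F|$. Using $-t$ for $-F$, we have
\begin{equation}\label{param}
U_F(s+1,\zeta)=U_F(s,\zeta)+\Pi(F),\qquad U_{-F}(-s,\zeta)=U_F(s,\zeta).
\end{equation}
Let $\nu_F$ be the normal, and let $\cM_F(w)$ be the mean curvature of $U_F+w\nu_F$ minus one. This quasilinear operator has coefficients that are $1$-periodic in $s$ and smooth in $F$, and $\cM_F(0)=0$.

\subsection{Nets}

Consider a locally finite collection $\cN$ of distinct oriented lines, divided into finitely many \emph{classes}. The lines of class $j$ share a unit direction $t_j$ and a \emph{type}, which is $1$ or $2$. The intersection points form the vertex set $V$ and cut the lines into edges. An edge $e$ runs from $e^-$ to $e^+$, and has length $\ell_e$ and direction $t_e$. We write $z\sim_R z'$ if translation by $z'-z$ takes $\cN\cap B_R(z)$ to $\cN\cap B_R(z')$, preserving classes.

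\begin{definition}\label{net}
$\cN$ is a \emph{$\theta$-net} if, for some constant $C$:
\begin{enumerate}
\item[1)] Two lines meet only if their types differ, and then their directions satisfy $|t\cdot t'|=|\cos\theta|$.
\item[2)] Edges have length at most $C$, and every ball of radius $C$ contains an edge of every class. Any two vertices $v,v'$ are joined by a path of length at most $C|v-v'|$.
\item[3)] For each $R$, the vertices fall into finitely many classes for $\sim_R$. For all $z$ and all $R\ge1$, every ball of radius $CR$ contains a point $z'\sim_R z$.
\end{enumerate}
\end{definition}

It follows that each vertex lies on exactly two lines, and that the $t_j$ span $\R^3$. There are finitely many edge vectors, and disjoint edges are a definite distance apart. Condition 3) is linear repetitivity \cite{LP}.

For a function $f$ on $V$ put $\|f\|_{z,R}^2=R^{-3}\sum_{v\in B_R(z)}|f(v)|^2$. Fix the exponent $\alpha$ of Lemma \ref{avg} below. Let $\cX$ be the space of bounded functions on $V$, with values in a given Banach space, such that
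\[
\sup\{|f(v)-f(v')|:v\sim_Rv'\}\to0\quad\text{as }R\to\infty
\]
and
\[
[f]=\sup\{R^\alpha\|f(\cdot+p)-f\|_{z,R}\;:\;R\ge1,\ z\sim_{2R}z+p\}<\infty .
\]
It is complete for the norm $\|f\|=\sup|f|+[f]$. Its elements are pattern-equivariant functions in the sense of \cite{Ke}, with an averaged H\"older condition. Data on an edge $e$ are regarded as data at $e^-$.

\subsection{Known results}

A \emph{triunduloid} is an Alexandrov embedded CMC surface of genus zero with three ends. Each end converges exponentially to an unduloid \cite{KKS}, and the weights satisfy $F_1+F_2+F_3=0$. Let $C^k_\gamma$ be the space of functions $w$ with $e^{\gamma s}w$ bounded in $C^{k,1/2}$ on the ends.

\begin{theorem}\label{known}
Let $\Sigma$ be a triunduloid with no cylindrical end.
\begin{enumerate}
\item[1)] {\rm(\cite{GKKRS}, \cite{KMP}; see also \cite{JP}.)} $\Sigma$ has no nonzero $L^2$ Jacobi field. Consequently, for small $\gamma>0$, the Jacobi operator maps $C^2_\gamma\oplus W$ onto $C^0_\gamma$. Here $W$ is the $18$-dimensional space of cut-off variations of the three asymptotic unduloids. The kernel is the tangent space to the $9$-dimensional manifold of nearby triunduloids.
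\item[2)] {\rm(\cite{GKS}, \cite{GKKRS}.)} Modulo rigid motions, this manifold is mapped by a local diffeomorphism to the triples of points of $S^2$ modulo rotations. The distances between the three points are the necksizes.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{exist}
{\rm(\cite{Tr}; see also \cite{BK}.)} Let $F_1,F_2,F_3$ be nonzero vectors with sum zero whose pairwise angles exceed $\pi/3$. There are embedded triunduloids whose weights tend to zero and, after rescaling, converge to $F_1,F_2,F_3$.
\end{theorem}

We call a triunduloid \emph{admissible} if it is embedded, its necksizes are less than $\pi/2$ and satisfy the strict triangle inequalities, and the angle $\theta$ between $F_1$ and $F_2$ is not $\pi/2$. We call $\theta$ its angle. The weight of an end is an increasing concave function of the necksize, so no two of the $F_i$ are then parallel.

\subsection{Lemmas}

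Let $\Sigma$ be admissible, with ends $y_i^0+U_{F_i^0}+w_i^0\nu_{F_i^0}$, $s\ge0$. We start the ends at distant necks, so that the $w^0_i$ are small, and translate so that $\sum y_i^0=0$. The rest of $\Sigma$ is its \emph{core}. Let $\psi=\chi_0\nu$, where $\chi_0\ge0$ is a nonzero cutoff function supported in the core. Fix $\gamma$ small enough that $w_i^0\in C^2_{2\gamma}$.

\begin{lemma}\label{block}
Let $F=(F_1,F_2,F_3)$ be near $F^0$, not necessarily with sum zero, and let $f\in C^0_\gamma(\Sigma)$ be small. There is an immersion of $\Sigma$ with ends
\[
y_i+U_{F_i}+w_i\nu_{F_i},\qquad w_i\in C^2_\gamma,\qquad \sum y_i=0,
\]
and mean curvature $1+f+\mu\cdot\psi$ for some $\mu\in\R^3$. It depends smoothly on $(F,f)$, and is the inclusion at $(F^0,0)$.
\end{lemma}

\begin{proof}
Choose immersions $Z_{F,y}$ and transversal vector fields $n_{F,y}$, depending smoothly on $(F,y)$. We require that $Z_{F^0,y^0}$ is the inclusion, and that on the ends $Z=y_i+U_{F_i}+w_i^0\nu_{F_i}$ and $n=\nu_{F_i}$. Consider the smooth map
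\[
(F,y,w,\mu)\longmapsto\Big(H(Z+wn)-1-\mu\cdot\psi,\ F,\ \sum y_i\Big)\in C^0_\gamma\times\R^9\times\R^3,
\]
where $w\in C^2_\gamma$. Taking normal components identifies the variations $(\dot F,\dot y,\dot w)$ with $C^2_\gamma\oplus W$. By Theorem \ref{known}, the derivative is Fredholm of index $9+3-12=0$.

Take an element of its kernel. Since $\dot F=0$, the linearization of (\ref{flux}) gives $\int\chi_0(\dot\mu\cdot\nu)\nu=0$, so $\dot\mu=0$. We therefore have a Jacobi field that fixes the weights, and hence the necksizes. The triple of points of $\Sigma$ does not lie on a great circle, so the three distances are local coordinates near it. Thus the field comes from a rigid motion. It fixes the weights, so it is a translation, and $\sum\dot y_i=0$ makes it zero. The inverse function theorem finishes the proof.
\end{proof}

If $f=0$ and $\sum F_i=0$, then (\ref{flux}) gives $\mu=0$. The resulting triunduloid is embedded when $F$ is near $F^0$, because the ends diverge. The lemma and this remark do not use $\theta\ne\pi/2$. Applying Theorem \ref{exist} with $F_1\perp F_2$ and $|F_1|=|F_2|$, and then perturbing, we obtain:
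\begin{equation}\label{adm}
\parbox{0.8\textwidth}{there are admissible triunduloids with $\cos\theta$ rational and arbitrarily close to $0$.}
\end{equation}

The proof of the next lemma follows an argument of Lagarias and Pleasants \cite{LP}.

\begin{lemma}\label{avg}
There is an $\alpha\in(0,1/2)$, depending only on $\cN$, such that every real $f\in\cX$ has a mean $\bar f$ with
\[
\Big|\sum_{v\in Q}f(v)-\bar f\,|Q|\Big|\le C\|f\|R^{3-\alpha}
\]
for all half-open coordinate cubes $Q$ of side $R\ge1$.
\end{lemma}

\begin{proof}
Let $M(R)$ and $m(R)$ be the supremum and infimum of $|Q|^{-1}\sum_Qf$ over coordinate boxes with all sides in $[R,2R]$. Any box with sides at least $R$ is tiled by such boxes. So $M$ is nonincreasing and $m$ is nondecreasing.

By linear repetitivity there is a $k$ with the following property. Given such a box $Q$ with center $z$, any box with sides in $[kR,2kR]$ contains a translate $Q+p$, at distance at least $R$ from its boundary, with $z\sim_{4R}z+p$. The averages of $f$ over $Q$ and $Q+p$ differ by at most $C[f]R^{-\alpha}$. The complement of $Q+p$ splits into $26$ boxes with sides at least $R$. Choosing $Q$ almost minimizing, we get
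\[
M(kR)-m(kR)\le\big(1-(2k)^{-3}\big)\big(M(R)-m(R)\big)+C[f]R^{-\alpha}.
\]
Fix $\alpha<1/2$ so that $k^{-\alpha}>1-(2k)^{-3}$, and iterate.
\end{proof}

A \emph{local rule} is a map $(\Psi f)(v)=\Psi_v(f|_{B_r(v)})$, where $r$ is fixed and $\Psi_v$ depends only on the $\sim_r$ class of $v$.

\begin{lemma}\label{rule}
Suppose $|D\Psi_v|\le a$ and $|D^2\Psi_v|\le b$ on functions bounded by $\varepsilon$. If $\|f\|,\|f'\|\le\varepsilon$, then $\Psi f\in\cX$ and
\[
\|\Psi0\|\le C\sup|\Psi0|,\qquad\|\Psi f-\Psi f'\|\le C(a+\varepsilon b)\|f-f'\|.
\]
The constant $C$ depends only on $\cN$ and $r$.
\end{lemma}

\begin{proof}
The continuity condition is clearly preserved. For bounded $R$, the quantity defining $[\,\cdot\,]$ is controlled by the supremum norm. For large $R$ and $z\sim_{2R}z+p$, we have $\Psi_v=\Psi_{v+p}$ on $B_R(z)$. Write
\[
\Psi f-\Psi f'=\int_0^1D\Psi\big(f'+\tau(f-f')\big)(f-f')\,d\tau,
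\]
and subtract the values at $v$ and $v+p$. The differences of $f$, $f'$ and $f-f'$ that appear are taken on $B_{R+r}(z)$. This ball is covered by boundedly many balls $B_{R/4}(y)$ with $y\sim_{R/2}y+p$.
\end{proof}

\section{Nets and their linear period problem}
\subsection{Nets with prescribed symmetry}

Our nets consist of intersection lines in a multigrid of planes, in the spirit of \cite{dB}. Linear repetitivity will come from self-similarity, as in \cite{So}.

\begin{proposition}\label{nets}
Let $G\subset SO(3)$ be finite. If $\cos\theta$ is rational and close enough to $0$, there is a $\theta$-net whose classes are permuted by $G$, preserving orientations and types, and which has no translational period.
\end{proposition}

\begin{proof}
\emph{Directions.} After enlarging and conjugating $G$, we may assume it is the dihedral group $D_n$ with $n\ge3$, the octahedral group, or the icosahedral group, with algebraic matrix entries. Then $G$ is generated by half-turns $h_1,h_3,h_5$ about algebraic vectors $n_1,n_3,n_5$ with two properties. No other nontrivial element has one of these axes, and consecutive axes are neither parallel nor perpendicular. For $D_n$, take two axes at angle $\pi/n$, and $h_5=h_1$. For the octahedral group $S_4$, take $(12),(23),(34)$. For the icosahedral group, take two generators of a maximal subgroup $D_5$ and a suitable half-turn outside it.

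We choose unit vectors
\[
d_1,d_2\perp n_1,\qquad d_3,d_4\perp n_3,\qquad d_5,d_6\perp n_5,\qquad d_k\cdot d_{k+1}=\cos\theta,
\]
such that
\begin{equation}\label{gen}
\text{each $d_k$ is perpendicular to only one rotation axis of $G$.}
\end{equation}
For $\theta=\pi/2$, each $d_{k+1}$ is proportional to the cross product of $d_k$ with the appropriate $n_i$. These cross products are linear isomorphisms between the planes involved. So (\ref{gen}) holds for all but finitely many $d_1$, and we fix an algebraic one. For $\theta$ near $\pi/2$ the equations have nearby solutions, which are algebraic and still satisfy (\ref{gen}).

Put $n_0=n_1\times d_1$, $n_2=d_2\times d_3$, $n_4=d_4\times d_5$ and $n_6=n_5\times d_6$. By (\ref{gen}), $n_{k-1}$ and $n_k$ are independent, so they span $d_k^\perp$. Let $K\ne\mathbb Q$ be a real number field containing all these data, with ring of integers $\cO$. Rescale the $n_k$ so that the finite set $\mathcal P=\{gn_k\}$ lies in $\cO^3$.

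\emph{Spacings.} For $a\in K$, let $|a|_*$ be the largest modulus of $a$ under the other embeddings of $K$. There are Pisot numbers $\beta\in\cO$, that is, numbers with $\beta>1>|\beta|_*$. For every $\eta>0$, the set $\{a\in\cO:|a|_*\le\eta\}$ is relatively dense in $\R$.

Fix $\omega>0$ which is not a value of $|\cdot|_*$. Choose $\kappa$ so that each real number is within $\kappa$ of some $a\in\cO$ with $|a|_*\le\omega/2$. Put $\eta=\omega|\beta|_*/(1-|\beta|_*)$. Replacing $\beta$ by a power, we may assume that $\beta\ge4$, that $\eta\le\omega/2$, and that no $a\in\cO$ with $|a|\le3\kappa$ has $\big||a|_*-\omega\big|\le2\eta$. Let
\[
\Delta=\{a\in\cO:|a|\le\kappa\beta,\ |a|_*\le\omega\},
\]
and let $\Lambda$ be the set of finite sums $\sum_{i\ge0}a_i\beta^i$ with $a_i\in\Delta$. Then $\Lambda=\beta\Lambda+\Delta$, and
\begin{equation}\label{window}
\{a\in\cO:|a|_*\le\omega-\eta\}\subset\Lambda\subset\{a\in\cO:|a|_*\le\omega+\eta\}.
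\end{equation}
The second inclusion is a geometric series. The first follows by induction on $|a|$. If $|a|\le\kappa\beta$, then $a\in\Delta$. Otherwise choose $a'\in\cO$ within $\kappa$ of $a/\beta$ with $|a'|_*\le\omega/2$. Then $|a'|<|a|$ and $a-\beta a'\in\Delta$.

\emph{The lines.} Choose real numbers $c_0,\dots,c_6$ so that $1,c_0,\dots,c_6$ are linearly independent over $K$. For $g\in G$, $1\le k\le6$ and $a,b\in\Lambda$, let
\[
L(g,k,a,b)=\{y:\ gn_{k-1}\cdot y=c_{k-1}+a,\ \ gn_k\cdot y=c_k+b\}.
\]
This line has class $(g,k)$ and direction $gd_k$, and its type is the parity of $k$. The group $G$ acts as required. We check the three conditions of Definition \ref{net}.

\emph{Condition 1).} Suppose lines of classes $(1,k)$ and $(g,k')$ share a point $y$, where $k\le k'$. There is a nonzero vector
\[
\xi=\lambda n_{k-1}+\lambda'n_k=g(\sigma n_{k'-1}+\sigma'n_{k'})
\]
with coefficients in $K$. Taking the product with $y$, and using the independence of the $c_i$, we get
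\[
\lambda c_{k-1}+\lambda'c_k=\sigma c_{k'-1}+\sigma'c_{k'}.
\]
Hence $k'\le k+1$ and $g\xi=\xi$. Since $\xi\perp d_k$, (\ref{gen}) shows that $g$ is the identity or a half-turn about $\xi$.

If $k'=k+1$, then $\xi$ is parallel to $n_k$. So $gd_{k+1}=\pm d_{k+1}$, and the lines cross as required. If $k'=k$, the lines are parallel and so coincide. The argument then applies to every $\xi\in K^3$ perpendicular to $d_k$. Thus $g=1$, and the two lines have the same labels.

\emph{Condition 3).} Call $p\in\cO^3$ an $(x,R)$-\emph{return} if
\[
a\in\Lambda\iff a+n\cdot p\in\Lambda
\]
for all $n\in\mathcal P$ and all $a\in\cO$ with $|a-n\cdot x|\le R$. For large $R$ this implies $x\sim_{cR}x+p$, with $c>0$ fixed. Since $\Lambda=\beta\Lambda+\Delta$, the vector $\beta p$ is then a $(\beta x,\beta(R-\kappa))$-return. By iteration,
\begin{equation}\label{infl}
\text{if $p$ is an $(x,3\kappa)$-return, then $\beta^ip$ is a $(\beta^ix,\kappa\beta^i)$-return.}
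\end{equation}
By (\ref{window}) and the choice of $\beta$, every $p$ with $|n\cdot p|_*\le\eta$ for all $n\in\mathcal P$ is a $(0,3\kappa)$-return. These $p$ are relatively dense. So by (\ref{infl}) the $(x,R)$-returns are relatively dense for each fixed $x$ and $R$.

Each $x$ is within a fixed distance of some $x'\in\cO^3$ whose conjugates are uniformly bounded. For fixed $R$, the sets $(\Lambda-n\cdot x')\cap[-R,R]$ consist of elements of $\cO$ with all conjugates bounded. So there are finitely many possibilities for them, which gives the first half of condition 3). If $x'$ and $x''$ give the same sets, their returns differ by the translation $x''-x'$. Hence the $(x,3\kappa)$-returns have gaps bounded independently of $x$. Applying (\ref{infl}) at $\beta^{-i}x$ gives the second half.

\emph{Condition 2).} The line $L(g,k,a,b)$ meets $L(g,k+1,b,b')$ for every $b'$, since they are coplanar and not parallel. For odd $k$ it also meets $L(gh_k,k+1,b,b')$. As $\Lambda$ is relatively dense, the edges have bounded length and every large ball contains edges of all classes.

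These moves connect all the classes, because the $h_k$ generate $G$. Going from class $(1,2)$ to $(1,3)$ and back changes the first label at will. Going to $(1,1)$ and back changes the second. Given $z$, we can make all moves with labels within a bounded distance of the corresponding $n\cdot z$. So vertices near $z$ are joined by paths of bounded length, and chaining such paths gives condition 2).

\emph{No periods.} Let $p$ be a period and $L$ one of the lines. Infinitely many of the lines $L+ip$, $i\in\mathbb N$, have the same class. The conjugates of their labels are bounded, so $n\cdot p=0$ for both normals $n$ of that class. Thus $p$ is parallel to every line, and $p=0$.
\end{proof}

\subsection{The linear problem}

Let $\cN$ be any $\theta$-net. An \emph{edge field} is an $\R^3$-valued function on the edges. For $u:V\to\R^3$ and edge fields $f,h$, put
\[
Du(e)=\frac{u(e^+)-u(e^-)}{\ell_e},\qquad
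\dv f(v)=\sum_{e^-=v}f(e)-\sum_{e^+=v}f(e),\qquad
\langle f,h\rangle=\sum_e\ell_e\,f(e)\cdot h(e).
\]
Let $A=A_j$ be a symmetric positive definite matrix depending only on the class. We call $u$ \emph{harmonic} where $\dv(ADu)=0$. Lines pass straight through vertices, so an edge field that is constant on each class has no divergence. In particular, \emph{affine maps are harmonic}.

Extend $u$ to $\tilde u$ on $\R^3$ with a uniformly Lipschitz partition of unity supported in balls of fixed radius about the vertices. By condition 2), $|\nabla\tilde u|$ and $|\tilde u-u(v)|$ are bounded near $v$ by a local sum of $|Du|$. If $\dv(ADu)=\dv f$ on $B_{2R}(z)$ and $R$ is large, testing with a squared cutoff times $u-c$ gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\|Du\|_{z,R}\le C\big(R^{-1}\|u-c\|_{z,2R}+\|f\|_{z,2R}\big)
\end{equation}
for any constant $c$. The next lemma uses the compactness method of Avellaneda and Lin \cite{AL}.

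\begin{lemma}\label{reg}
Let $u$ be harmonic on $B_{2R}(z)$, with $R\ge1$. If $e,e'$ are edges of the same class starting in $B_R(z)$, then
\[
|Du(e)|\le C\|Du\|_{z,2R},\qquad
|Du(e)-Du(e')|\le C\Big(\frac{|e^--e'^-|}{R}\Big)^{1/2}\|Du\|_{z,2R}.
\]
\end{lemma}

\begin{proof}
Let $E(r)=\min_B\|D(u-B)\|_{z,r}$, the minimum being over linear maps. We claim that there are $\vartheta\in(0,1/8)$ and $r_0$ such that
\[
E(\vartheta r)\le\vartheta^{1/2}E(r)
\]
whenever $r\ge r_0$ and $u$ is harmonic on $B_r(z)$.

Suppose this fails, for a $\vartheta$ to be fixed below, along a sequence $u_k$, $z_k$, $r_k\to\infty$. Subtracting linear maps and scaling, we may assume $\|Du_k\|_{z_k,r_k}=E(r_k)=1$. After subtracting constants, the functions $r_k^{-1}\tilde u_k(z_k+r_kx)$ are bounded in $H^1(B_{1/2})$. A subsequence converges in $L^2$ to some $u_\infty$.

For smooth $\varphi$, Taylor's formula gives
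\[
\dv(AD\varphi)(v)=\sum_j\mu_j(v)A_j\partial_{t_j}^2\varphi(v)+O(\sup|\nabla^3\varphi|).
\]
Here $\mu_j(v)$ is half the total length of the edges of class $j$ at $v$. By Lemma \ref{avg}, the rescaled measures $\sum_v\mu_j(v)\delta_v$ converge to $\bar\mu_j\,dx$, and $\bar\mu_j>0$. Testing the equation for $u_k$ with rescaled test functions and summing by parts, we find
\[
\sum_j\bar\mu_jA_j\partial_{t_j}^2u_\infty=0 .
\]
This system has constant coefficients, and it is elliptic because the $t_j$ span $\R^3$. So $u_\infty$ is within $C\vartheta^2$ of an affine map on $B_{2\vartheta}$. Affine maps are harmonic, so (\ref{cacc}) gives $\limsup E(\vartheta r_k)\le C\vartheta$. This is a contradiction once $C\vartheta<\vartheta^{1/2}$.

Iterating the claim about any center in $B_R(z)$ gives $E(r)\le C(r/R)^{1/2}\|Du\|_{z,2R}$ for $r_0\le r\le R$. The minimizing linear maps at consecutive scales differ by at most $CE(r)$. Summing these differences proves both estimates. For bounded $R$ they are trivial.
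\end{proof}

\begin{proposition}\label{lin}
For each edge field $f\in\cX$ there is a solution $u=Sf$ of $\dv(ADu)=\dv f$ with
\begin{equation}\label{est}
|u(v)-u(v')|\le C\|f\|\,|v-v'|^{1-\alpha},\qquad Du\in\cX,\qquad\|Du\|\le C\|f\|.
\end{equation}
Up to an additive constant, it is the only solution of sublinear growth.
\end{proposition}

\begin{proof}
Uniqueness follows from (\ref{cacc}) and Lemma \ref{reg}.

\emph{Cancellation.} We may subtract from $f$ a constant on each class. So by Lemma \ref{avg} we may assume that $\ell_ef(e)$, restricted to each class, has mean zero. Let $h$ be supported in a ball of radius $r\ge1$, with $|h|\le1$ and $|h(e)-h(e')|\le(|e^--e'^-|/r)^{1/2}$ on each class. Then
\begin{equation}\label{canc}
|\langle f,h\rangle|\le C\|f\|r^{3-\alpha}.
\end{equation}
To see this, approximate $h$ by fields $h_i$ that are constant on each class within each dyadic cube of side $2^i\le r$. The difference of consecutive approximations is $O((2^i/r)^{1/2})$. By Lemma \ref{avg} it contributes $O(\|f\|r^3(2^i/r)^{1/2}2^{-i\alpha})$. The finest error and the coarsest approximation obey the same bound, and the sum converges because $\alpha<1/2$.

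\emph{The kernel.} For $h\in\ell^2$, the Lax--Milgram lemma gives a unique $Th$ in the closure of $\{D\varphi:\varphi\text{ finitely supported}\}$ with $\dv(ATh)=\dv h$. The operator $T$ is bounded and symmetric, and each $Th$ is a gradient.

Fix an edge $e$ and a unit vector $\xi'$, and write $T(\xi'1_e)=Dk$. If $h$ vanishes on the edges meeting $B_{2R}(e^-)$, Lemma \ref{reg} gives $|Th(e)|\le CR^{-3/2}\|h\|_{\ell^2}$. By symmetry, the $\ell^2$ norm of $Dk$ on the remaining edges is at most $CR^{-3/2}$. Since $k$ is harmonic away from $e$, Lemma \ref{reg} gives
\[
|Dk(e')|\le C(1+|e'^--e^-|)^{-3}.
\]
Summing along paths in dyadic shells, we can normalize $k$ so that $|k(v)|\le C(1+|v-e^-|)^{-2}$.

Now fix vertices $v\neq v'$, put $R=|v-v'|$, and let $\xi$ be a unit vector. Let $\pi$ equal $\pm\xi$ along a path from $v$ to $v'$, with signs such that $\langle\pi,Du\rangle=\xi\cdot(u(v')-u(v))$. Put $h=T\pi$. By symmetry, $\ell_e\,\xi'\cdot h(e)=\xi\cdot(k(v')-k(v))$. Hence
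\[
|h(e)|\le Cr^{-2}\min(1,R/r),\qquad r=1+\operatorname{dist}(e,\{v,v'\}).
\]
Away from $v$ and $v'$, the field $h$ is the gradient of a harmonic function. So Lemma \ref{reg} gives the corresponding H\"older bound at scale $r$.

\emph{Existence and growth.} Let $\chi$ be a standard cutoff at a very large scale, and let $Du_\chi=T(\chi f)$. Then $\xi\cdot(u_\chi(v')-u_\chi(v))=\langle f,\chi h\rangle$. Split $\chi h$ with a Whitney partition of unity for the complement of $\{v,v'\}$, stopped at unit scale. There are boundedly many pieces at each dyadic scale $r$, so (\ref{canc}) gives
\[
|\langle f,\chi h\rangle|\le C\|f\|\sum_{r\text{ dyadic}}r^{1-\alpha}\min(1,R/r)\le C\|f\|R^{1-\alpha}.
\]
A subsequential limit of the $u_\chi$, normalized at one vertex, is a solution with the first property in (\ref{est}). In particular $\sup|Du|\le C\|f\|$.

\emph{The seminorm.} Suppose $z\sim_{2R}z+p$. Put $u^p=u(\cdot+p)-u$ and $f^p=f(\cdot+p)-f$. Then $\dv(ADu^p)=\dv f^p$ in $B_{2R-C}(z)$, and the oscillation of $u^p$ there is at most $C\|f\|R^{1-\alpha}$. Applying (\ref{cacc}) on balls of radius $R/8$ gives $\|Du^p\|_{z,R}\le C\|f\|R^{-\alpha}$.

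\emph{Continuity.} Fix a large $R$, let $v\sim_{R'}v+p$ with $R'\gg R$, and let $\varepsilon$ be the supremum of $|f^p|$ on $B_{3R}(v)$. Subtract $T(1_{B_{3R}(v)}f^p)$ from $Du^p$. What remains is a harmonic gradient on $B_{2R}(v)$. By Lemma \ref{reg},
\[
|Du^p|\le C\big(\|f\|R^{-\alpha}+\varepsilon R^{3/2}\big)\quad\text{at }v.
\]
Let $R'\to\infty$, so that $\varepsilon\to0$ uniformly, and then let $R\to\infty$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{glue}]
Let $\Sigma$ be the admissible triunduloid, with weights $F_1^0,F_2^0,F_3^0$.

\emph{The trivalent graph.} At a vertex $v$, let $t$ be the direction of the line of type $1$. Let $t'$ be the unit vector along the other line with $t\cdot t'=\cos\theta$. Split $v$ into two \emph{nodes}. The node $v^+$ receives the edges leaving in the directions $t,t'$, and $v^-$ receives those leaving in the directions $-t,-t'$. Join $v^-$ to $v^+$ by a new edge, called a \emph{bar}. The old edges are called \emph{long}.

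At $v^\pm$ place the unique rotated copy of $\Sigma$ whose first two weights are $\pm|F_1^0|t$ and $\pm|F_2^0|t'$. Its third end belongs to the bar. From now on $e$ may carry either orientation, and $\bar e$ is the reverse of $e$. Each $e$ has a reference weight $F_e^0$, with $F^0_{\bar e}=-F^0_e$. The number of periods of the unduloid along $e$ will be
\[
m_e=\Big\lfloor\frac{\ell_e}{\delta P(|F_e^0|)}\Big\rfloor\ \text{ for long edges},\qquad
m_e=\lfloor\delta^{-1/2}\rfloor\ \text{ for bars}.
\]

\emph{The unknowns.} These are:
\begin{itemize}
\item a displacement $u:V\to\R^3$, modulo constants;
\item weights $F_e=F_e^0+\phi_e$, with $\phi_{\bar e}=-\phi_e$;
\item a function $f_e\in C^0_\gamma$, vanishing for $s\le1$, on the end belonging to each oriented edge $e$.
\end{itemize}
We use the rotations to identify the function spaces at different nodes. At each node $x$, Lemma \ref{block} produces a surface with ends $y_e+U_{F_e}+w_e\nu_{F_e}$. Its mean curvature is $1+f_e$ on the ends and $1+\mu_x\cdot\psi$ on the core. The quantities $y_e,w_e,\mu_x$ are smooth functions of the unknowns at $x$, and these functions do not depend on $\delta$.

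Below, $O(\cdot)$ denotes a local rule which is bounded as indicated, together with its first two derivatives in $(Du,\phi,f)$.

\emph{Closing the periods.} Let $z_x$ be the vector by which we translate the surface at the node $x$. Suppose $e$ runs from $x$ to $x'$. By (\ref{param}), the two ends belonging to $e$ and $\bar e$ are graphs over the same unduloid, with $s$ corresponding to $m_e-s$, provided that
\begin{equation}\label{close}
z_{x'}+y_{\bar e}-z_x-y_e=m_e\Pi(F_e).
\end{equation}
Set
\[
z_{v^\pm}=\delta^{-1}(v+u(v))\pm b_v/2,
\]
where $b_v$ is defined so that (\ref{close}) holds on the bar. Then $b_v=O(\delta^{-1/2})$. On a long edge with its original orientation, dividing (\ref{close}) by $m_e$ gives
\[
\Pi(F_e)=P(|F_e^0|)\big(t_e+Du(e)\big)+O(\delta^{1/2}).
\]
Inverting $\Pi$, we can write this as
\begin{equation}\label{eq1}
\phi_e=A\,Du(e)+r_e,\qquad A=P(|F_e^0|)\,D\Pi(F_e^0)^{-1}.
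\end{equation}
The matrix $A$ is symmetric and positive definite, and depends only on the class. The remainder $r_e$ is $O(\delta^{1/2})$ plus a fixed smooth function of $Du(e)$ that vanishes to second order at $0$.

\emph{Joining the ends.} Fix $e$, and write $m=m_e$, $w=w_e$ and $\tilde w(s)=w_{\bar e}(m-s)$. Choose cutoff functions $\chi$ and $\lambda$ of $s$, with uniformly bounded derivatives, as follows.
\begin{itemize}
\item $\chi=1$ for $s\le3m/4$, and $\chi=0$ for $s\ge3m/4+1$.
\item $\lambda=1$ for $s\le m/2-1$, $\lambda=0$ for $s\ge m/2+1$, and $\lambda(s)+\lambda(m-s)=1$.
\end{itemize}
Put $\tilde\chi(s)=\chi(m-s)$. We replace the two ends by the \emph{tube} which is the graph of $\chi w+\tilde\chi\tilde w$ over $0\le s\le m$. With $\cM=\cM_{F_e}$, put
\[
\cE_e=\cM(\chi w+\tilde\chi\tilde w)-\chi\cM(w)-\tilde\chi\cM(\tilde w).
\]
We impose the equation
\begin{equation}\label{eq2}
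f_e=-\lambda\,\cE_e
\end{equation}
for every oriented edge. We have $\cM(w)=f_e$, $\cE_{\bar e}(m-s)=\cE_e(s)$ and $\chi\lambda=\lambda$. So (\ref{eq2}) for $e$ and $\bar e$ gives $\cM(\chi w+\tilde\chi\tilde w)=0$, and the tube has $H=1$.

We estimate $\cE_e$ on the support of $\lambda$, where $\chi=1$. It vanishes for $s\le m/4-1$. For $m/4-1\le s\le m/4$ it vanishes when $\tilde w=0$, so it is $O(e^{-3\gamma m/4})$. For $m/4\le s\le m/2+1$ it equals
\[
\cM(w+\tilde w)-\cM(w)-\cM(\tilde w)=\int_0^1\!\!\int_0^1D^2\cM(aw+b\tilde w)[w,\tilde w]\,da\,db=O(e^{-\gamma m}).
\]
Hence $\lambda\cE_e=O(e^{-\gamma m/2})$ in $C^0_\gamma$.

\emph{Balancing.} Let $\Phi_e=F_e+\rho_e$ be the weight of the curve $s=m/2$ on the tube. Then $\rho_{\bar e}=-\rho_e$ and $\rho_e=O(e^{-\gamma m/2})$. We require that the three vectors $\Phi_e$ at each node have sum zero. The reference weights already do. So, orienting the bar from $v^-$ to $v^+$, this requirement is equivalent to
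\begin{equation}\label{eq3}
\dv(\phi+\rho)=0\ \text{ on }\cN,\qquad
\phi_{\rm bar}+\rho_{\rm bar}=\sum_{\text{long $e$ leaving }v^+}(\phi_e+\rho_e).
\end{equation}
Suppose (\ref{eq1}), (\ref{eq2}) and (\ref{eq3}) hold. Apply (\ref{flux}) to the piece of the joined surface around a node $x$, cut off at the middles of its three tubes. This gives $\int(\mu_x\cdot\psi)\nu\,dA=0$. The matrix $\int\psi\otimes\nu\,dA$ is close to its positive definite value on $\Sigma$, so $\mu_x=0$. Thus the whole joined surface $M_\delta$ has $H=1$, and it is smooth by elliptic regularity.

\emph{Solving the equations.} Give $(u,\phi,f)$ the norm
\[
\|Du\|+\sup_{v\ne v'}\frac{|u(v)-u(v')|}{|v-v'|^{1-\alpha}}+\|\phi\|+\|f\| ,
\]
with $Du,\phi,f\in\cX$. This defines a Banach space. Consider the map $(u,\phi,f)\mapsto(u',\phi',f')$ given by
\[
u'=-S(r+\rho),\qquad\phi'=A\,Du'+r\ \text{ on long edges},\qquad f_e'=-\lambda\cE_e,
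\]
and by the second equation of (\ref{eq3}), with $\phi'$ in place of $\phi$, on bars. Its fixed points solve (\ref{eq1}), (\ref{eq2}) and (\ref{eq3}).

By Lemma \ref{rule} and Proposition \ref{lin}, the image of $0$ has norm at most $C\delta^{1/2}$, and the Lipschitz constant on the ball of radius $\varepsilon$ is at most $C(\varepsilon+\delta^{1/2})$. Choose $\varepsilon$ small, and then $\delta$ small. There is then a unique fixed point in the ball, and its norm is at most $C\delta^{1/2}$.

\emph{Embeddedness.} Let $\Gamma$ be the graph made of the straight segments between adjacent points $z_x$. The Hausdorff distance between $M_\delta$ and $\Gamma$ is bounded independently of $\delta$. The segments have directions within $C\delta^{1/2}$ of the reference directions. By condition 2) of Definition \ref{net}, we also have $|u(v)-u(v')|\le C\delta^{1/2}|v-v'|$.

So segments that come from disjoint edges or vertices of $\cN$ are at least $c/\delta$ apart. At a vertex $v$, take the linear function equal to $1$ on $t$ and $t'$. It increases along the bar and along the long segments leaving $v^+$, and it decreases along those leaving $v^-$. Therefore any two segments without a common node are at least $c\delta^{-1/2}$ apart.

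Each tube is a small normal graph over an unduloid, and so is embedded. The three tubes at a node diverge, so they could only meet within a fixed distance of it. There $M_\delta$ is $C^2$-close to the embedded surface $\Sigma$. Hence $M_\delta$ is embedded. It is proper and connected, and it has bounded curvature. The map $\mathrm{id}+\tilde u$ is a bi-Lipschitz homeomorphism of $\R^3$, since $|\nabla\tilde u|\le C\delta^{1/2}$. So the distance to $M_\delta$ is bounded.

\emph{Symmetry.} The norms and all steps of the construction commute with $G$. For $S$, this follows from the uniqueness in Proposition \ref{lin}. So the fixed point is $G$-invariant. Choose the constant in $u$ so that $u$ sums to zero over one orbit. Then $u(gv)=gu(v)$, and $M_\delta$ is $G$-invariant.

\emph{Quasi-periodicity.} Fix a vertex $v_0$, and let $v_0\sim_{R'}v_0+p$. Since $Du,\phi,f\in\cX$, their values on any fixed ball about $v_0$ and on its translate by $p$ differ by an amount that tends to zero uniformly as $R'\to\infty$. So, given $\varepsilon$ and $R$, for large $R'$ the surface $M_\delta-q$ is $\varepsilon$-close to $M_\delta$ on $B_R(0)$, where
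\[
q=\delta^{-1}\big(p+u(v_0+p)-u(v_0)\big).
\]
The vectors $p$ are relatively dense. So are the vectors $q$, because $\mathrm{id}+\tilde u$ is a bi-Lipschitz homeomorphism.

\emph{Periods.} Suppose $M_\delta+q=M_\delta$ with $q\ne0$. Passing to a multiple, we may take $|q|$ as large as we like. The graphs $\Gamma$ and $\Gamma+q$ are at a Hausdorff distance bounded independently of $\delta$, and their segments are long. So translation by $q$ takes each node to within a bounded distance of a node, and respects long edges and bars. It thus induces a nontrivial automorphism of the graph $\cN$ that changes each edge vector by at most $C\delta^{1/2}$. There are finitely many edge vectors, so for small $\delta$ they are all preserved. The automorphism is then a nonzero translation of $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $G$, use (\ref{adm}) to choose an admissible triunduloid whose angle satisfies the hypothesis of Proposition \ref{nets}. Apply Theorem \ref{glue} to the net which that proposition provides.
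\end{proof}

\section{Open problems}

The construction leaves the following questions.
\begin{enumerate}
\item[1)] Can the net be chosen so that $u$ is bounded and the surface has pure point diffraction? We have only shown that $u$ grows at most like $|v|^{1-\alpha}$.
\item[2)] Does Theorem \ref{main} hold for every finite subgroup of $O(3)$? A line and its mirror image generally cross, so more kinds of junctions would be needed.
\item[3)] Is there a quasi-periodic embedded minimal surface of bounded curvature with icosahedral symmetry? Unduloids have no minimal analogue, so a different model is required.
\end{enumerate}

\begin{thebibliography}{GKKRS}
\bibitem[AL]{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, Comm. Pure Appl. Math. 40 (1987), 803--847.
\bibitem[BK]{BK} C. Breiner and N. Kapouleas, Embedded constant mean curvature surfaces in Euclidean three-space, Math. Ann. 360 (2014), 1041--1108.
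\bibitem[CT]{CT} H. Chen and M. Traizet, Stacking disorder in periodic minimal surfaces, SIAM J. Math. Anal. 53 (2021), 855--887.
\bibitem[dB]{dB} N. G. de Bruijn, Algebraic theory of Penrose's non-periodic tilings of the plane I, II, Indag. Math. 43 (1981), 39--66.
\bibitem[GB]{GB} K. Gro\ss e-Brauckmann, New surfaces of constant mean curvature, Math. Z. 214 (1993), 527--565.
\bibitem[GKKRS]{GKKRS} K. Gro\ss e-Brauckmann, N. Korevaar, R. Kusner, J. Ratzkin and J. Sullivan, Coplanar $k$-unduloids are nondegenerate, Int. Math. Res. Not. (2009), 3391--3416.
\bibitem[GKS]{GKS} K. Gro\ss e-Brauckmann, R. Kusner and J. Sullivan, Triunduloids: embedded constant mean curvature surfaces with three ends and genus zero, J. Reine Angew. Math. 564 (2003), 35--61.
\bibitem[JP]{JP} M. Jleli and F. Pacard, An end-to-end construction for compact constant mean curvature surfaces, Pacific J. Math. 221 (2005), 81--108.
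\bibitem[Kap]{Kap} N. Kapouleas, Complete constant mean curvature surfaces in Euclidean three-space, Ann. of Math. 131 (1990), 239--330.
\bibitem[Kar]{Kar} H. Karcher, The triply periodic minimal surfaces of Alan Schoen and their constant mean curvature companions, Manuscripta Math. 64 (1989), 291--357.
\bibitem[Ke]{Ke} J. Kellendonk, Pattern-equivariant functions and cohomology, J. Phys. A 36 (2003), 5765--5772.
\bibitem[KKS]{KKS} N. Korevaar, R. Kusner and B. Solomon, The structure of complete embedded surfaces with constant mean curvature, J. Differential Geom. 30 (1989), 465--503.
\bibitem[KMP]{KMP} R. Kusner, R. Mazzeo and D. Pollack, The moduli space of complete embedded constant mean curvature surfaces, Geom. Funct. Anal. 6 (1996), 120--137.
\bibitem[La]{La} H. B. Lawson, Complete minimal surfaces in $S^3$, Ann. of Math. 92 (1970), 335--374.
\bibitem[LP]{LP} J. Lagarias and P. Pleasants, Repetitive Delone sets and quasicrystals, Ergodic Theory Dynam. Systems 23 (2003), 831--867.
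\bibitem[MaTr]{MaTr} L. Mazet and M. Traizet, A quasi-periodic minimal surface, Comment. Math. Helv. 83 (2008), 573--601.
\bibitem[MeTi]{MeTi} W. H. Meeks III and G. Tinaglia, The dynamics theorem for CMC surfaces in $\R^3$, J. Differential Geom. 85 (2010), 141--173.
\bibitem[Ra]{Ra} J. Ratzkin, An end-to-end gluing construction for surfaces of constant mean curvature, Ph.D. thesis, Univ. of Washington, 2001.
\bibitem[SE]{SE} Q. Sheng and V. Elser, Quasicrystalline minimal surfaces, Phys. Rev. B 49 (1994), 9977--9980.
\bibitem[So]{So} B. Solomyak, Nonperiodicity implies unique composition for self-similar translationally finite tilings, Discrete Comput. Geom. 20 (1998), 265--279.
\bibitem[Tr]{Tr} M. Traizet, Construction of constant mean curvature $n$-noids using the DPW method, J. Reine Angew. Math. 763 (2020), 223--249.
\end{thebibliography}
\end{document}
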